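# The diagonal of a totally positive copula determines how well its density can be estimated

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the density of a $d$-variate copula under the sole assumption that it is totally positive (MTP$_2$). The density may be unbounded, discontinuous, zero on large sets or nearly singular. We construct a rank-based thresholding estimator with no tuning parameter and bound its $L_1$ risk by an explicit integral of the diagonal sections of the bivariate margins. For every prescribed lower bound on the diagonal gap, this bound is minimax, up to constants when $d\ge3$ and up to a logarithm when $d=2$. One term is the minimax risk with known margins, and the other is the price of not knowing them. The same method gives, for every $d\geq2$, the minimax risk over all totally positive tables with $m^d$ cells. At fixed accuracy, the sample size needed is linear in $m$.

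**Keywords:** copula density, total positivity, thresholding rules, minimax theory, ranks.

## 1 Introduction

Copulas are the standard description of dependence in finance, insurance and hydrology. Their use rests on Sklar's theorem [17]. If $X=(X_1,\dots,X_d)$ has continuous margins $F_1,\dots,F_d$, its distribution function is $C(F_1,\dots,F_d)$ for exactly one **copula** $C$, which is the law of $U=(F_1(X_1),\dots,F_d(X_d))$. In the **copula density model**, one observes $n$ independent copies of $X$ and estimates the density $c$ of $C$. The margins are unknown, so $U$ is not observed.

Following Genest, Masiello and Tribouley [7], Autin, Le Pennec and Tribouley [2] showed that wavelet thresholding performs as well on ranks as on direct observations, provided $c$ is bounded and has Besov regularity. However, many copula densities in use are unbounded, and the simulations of [2] deteriorate sharply under strong dependence. Transformation estimators [6] accommodate peaks in the corners, but their theory is pointwise and concerns a fixed smooth density. Two questions remain. How does the difficulty of the problem depend on the strength and location of the dependence? And are unknown margins still harmless when the dependence is strong?

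We answer both questions for **totally positive** densities. Total positivity is a property of the dependence alone, and it requires neither smoothness nor bounds. It holds for the Clayton, Gumbel and Frank copulas with positive dependence, and for Gaussian copulas with nonnegative partial correlations.

The closest earlier work is by Hütter, Mao, Rigollet and Robeva [9]. They obtained Hellinger rates in dimension two, up to logarithmic factors, with bounds that involve the infimum and the supremum of the density. They left open the role of these two quantities and the case $d\ge3$. Other estimators under total positivity are constructed in [12, 15, 19].

We work with the $L_1$ loss. Everything turns out to depend on one function of one variable, the **diagonal gap**
$$\ell_c(u)=\min_{i\ne j}\{u-C_{ij}(u,u)\},$$
where $C_{ij}$ is the copula of $(X_i,X_j)$. For $d\ge3$, the minimax risk over totally positive densities whose gap is at least of order $\ell$ is of order
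$$\int_0^1\big(1+n\ell(u)\big)^{-\frac2{d+4}}du\;+\;\int_0^1\min\Big\{1,\frac{\sqrt{u(1-u)}}{\sqrt n\,\ell(u)}\Big\}du .$$
With known margins, only the first integral remains. For example, if the gap is $u(1-u)/B$, the sample size needed is linear in the strength $B$ of the dependence when the margins are known, and quadratic in $B$ when they are not. These two exponents do not depend on $d$.

Our estimator writes the law of $X$ as a product of binary regressions, as in multiscale likelihood methods [11]. Each regression is fitted on a grid made of geometric quantiles, in the spirit of Birgé [3], and of the points at which an empirical covariance exceeds a threshold. The threshold is chosen by counting exceedances, somewhat as in [1]. The main point of the proof is that, under total positivity, a grid adapted to the pairs of variables is adapted to the whole vector.

Section 2 recalls what is needed about total positivity, and Section 3 describes the procedures. Section 4 contains the minimax results and Section 5 their maxiset form. Section 6 applies them to the usual families. The theorems are proved in Section 7, from two propositions established in the Appendix.

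## 2 Total positivity setting

Consider a product of subsets of $\mathbb R$, each with Lebesgue or counting measure. A density $f$ on it is **totally positive** if
$$f(x)f(y)\le f(x\wedge y)f(x\vee y)\qquad\text{for all }x,y,$$
where minima and maxima are coordinatewise. We use two classical facts [10, 5].

- **(F1)** The property is preserved by products, by marginalization, by conditioning on a product set, and by grouping the values of a coordinate into consecutive intervals.
- **(F2)** If $(V,Z)$ is totally positive, $V$ is real valued, and $\varphi$ is bounded and coordinatewise nondecreasing, then $E[\varphi(Z)\mid V=v]$ is nondecreasing in $v$.

For $i\neq j$ we put
$$\ell_{ij}(u)=u-C_{ij}(u,u)=P(U_j\le u<U_i)=P(U_i\le u<U_j).$$
These functions and their minimum $\ell_c$ are $1$-Lipschitz and vanish at $0$ and $1$. Under independence they equal $\rho(u):=u(1-u)$.

Throughout, $d\ge2$, and $|S|$ is the Lebesgue measure of $S$. The symbols $\lesssim$ and $\asymp$ hide constants that depend only on $d$.

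## 3 Estimation procedures

### 3.1 Thresholding a binary regression

Suppose we have $2M$ independent copies of $(\xi,Y)$, where $\xi\in\{0,1\}$, $Y=(Y_1,\dots,Y_{d-1})$ and $Y_i\in\{1,\dots,k_i\}$. We estimate $g(y)=E[\xi\mid Y=y]$. If $M=0$ we take $\hat g=1/2$.

Otherwise, the first $M$ pairs give the empirical distribution function $\hat F_i$ of $Y_i$ and the empirical covariances $\hat G_i(v)$ of $\xi$ and $\mathbf 1\{Y_i>v\}$, for $1\le v<k_i$. Put
$$\lambda_N=N^{(d+1)/2}/\sqrt M .$$
Let $\hat N$ be the least $N\ge1$ such that, for every $i$, fewer than $N$ of the $\hat G_i(v)$ exceed $\lambda_N$. Let $\mathcal Q$ consist of the numbers $2^{-r/\hat N}$, $r\in\mathbb N$, that lie in $[1/(2\sqrt M),1/2]$, together with their images under $q\mapsto1-q$. We cut the $i$th axis

- between $v$ and $v+1$, whenever $\hat G_i(v)>\lambda_{\hat N}$;
- on both sides of $\hat F_i^{-1}(q)=\min\{v:\hat F_i(v)\ge q\}$, for every $q\in\mathcal Q$.

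On each cell of the resulting grid, $\hat g$ is the mean of $\xi$ over those of the last $M$ pairs that fall in the cell. If there are none, $\hat g=1/2$.

### 3.2 The cascade

Suppose each axis carries a finite binary tree of intervals. The root is the whole axis, and each internal node $I$ is the union of its children $I^-<I^+$. A node of depth $l$ has **resolution** $k=2^l$.

We reveal the position of $X$ in steps $(k,j)$, for $k=1,2,4,\dots$ and, for each $k$, for $j=1,\dots,d$. If $X_j$ lies in an internal node of resolution $k$, step $(k,j)$ reveals which child contains it. Just before this step, each $X_i$ is known to lie in one of at most $2k$ intervals, which form the **current partition** of its axis. Let $Y_i$ be the index of that interval.

For each internal node $I$ of resolution $k$ in tree $j$, we apply Section 3.1 to the observations with $X_j\in I$, taking $\xi=\mathbf 1\{X_j\in I^+\}$ and $Y=(Y_i)_{i\ne j}$. One observation is dropped if their number is odd. Multiplying the estimated conditional probabilities over all steps gives a probability $\hat p$ on the boxes $I_1\times\dots\times I_d$ formed by leaves.

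### 3.3 The density estimators

We describe the estimators for two half-samples of size $n\geq 2$, where $n$ is a power of two. Discarding observations to reach this situation changes only the constants below.

Let $R_j^t$ be the rank of coordinate $j$ of observation $t$ within the first half. For $a\in\{0,1/n,\dots,1\}$ define
$$\hat\ell_j(a)=\min_{i\ne j}\frac1n\#\{t:R_j^t\le na<R_i^t\}.$$
To grow tree $j$, start from $(0,1]$ and halve the dyadic interval $\bar I=((r-1)/k,r/k]$ whenever
$$k<n\quad\text{and}\quad\hat\ell_j(a)\le n^{1/2}k^{-3/2}\ \text{ for some $a$ in the closure of }\bar I.\tag{1}$$
The node $I$ associated with $\bar I$ is the half-open interval between the order statistics of ranks $n(r-1)/k$ and $nr/k$ in coordinate $j$. Ranks $0$ and $n$ stand for the two ends of the axis. We then run the cascade on the second half.

- The **rank estimator** $\tilde c$ spreads each mass $\hat p(I_1\times\dots\times I_d)$ uniformly over $\bar I_1\times\dots\times\bar I_d$.
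- When the margins are known, the **direct estimator** $\hat c$ is computed from the copies of $U$. It spreads the same mass over $I_1\times\dots\times I_d$.

Both are probability densities, and both are obtained by sorting and counting.

## 4 Minimax results

### 4.1 Minimax approach

For a class $\mathcal C$ of copula densities, let
$$R_n(\mathcal C)=\inf_{\check c}\ \sup_{c\in\mathcal C}\ \sup_{F_1,\dots,F_d}E\|\check c-c\|_1 .$$
The margins range over all continuous distribution functions. The infimum is over all estimators based on $n$ copies of $X$, whether rank-based or not. We write $R_n^0(\mathcal C)$ for the corresponding risk when the margins are known.

### 4.2 Diagonal classes

**Definition.** A *profile* is a $1$-Lipschitz function $\ell:[0,1]\to[0,\infty)$ with $\ell(0)=\ell(1)=0$. The class $\mathcal C(\ell)$ consists of the totally positive copula densities with $\ell_c\ge2^{-11}\ell$. We put
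$$A_n(\ell)=\int_0^1(1+n\ell)^{-\frac2{d+4}},\qquad L_n(\ell)=\int_0^1\min\Big\{1,\frac{\sqrt{\rho/n}}{\ell}\Big\}.$$

The factor $2^{-11}$ only leaves room for the constructions in the lower bound. Every totally positive copula density $c$ belongs to $\mathcal C(\ell_c)$.

### 4.3 Optimality

**Theorem 1.** *Let $d\ge3$. For every totally positive copula density $c$ and all continuous margins,*
$$E\|\hat c-c\|_1\lesssim A_n(\ell_c),\qquad E\|\tilde c-c\|_1\lesssim A_n(\ell_c)+L_n(\ell_c).$$
*For $d=2$ the same bounds hold with $A_n(\ell_c)$ replaced by $\int_0^1(1+n\ell_c)^{-1/3}\log(2+n\ell_c)$.*

**Theorem 2.** *For every $d\ge2$, every profile $\ell$ and every $n$,*
$$R_n^0(\mathcal C(\ell))\gtrsim A_n(\ell),\qquad R_n(\mathcal C(\ell))\gtrsim A_n(\ell)+L_n(\ell).$$

Together they give the following.

**Corollary 1.** *For $d\ge3$, uniformly in $\ell$ and $n$,*
$$R_n^0(\mathcal C(\ell))\asymp A_n(\ell),\qquad R_n(\mathcal C(\ell))\asymp A_n(\ell)+L_n(\ell).$$
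*The estimators $\hat c$ and $\tilde c$ attain these orders for all profiles simultaneously.*

Thus unknown margins are harmless exactly when $L_n(\ell)=O(A_n(\ell))$. Since $\hat c$ and $\tilde c$ use the same masses, the term $L_n$ measures only the error in locating them.

### 4.4 Contingency tables

For discrete data, no condition on the diagonal is needed.

**Theorem 3.** *Let $d,m\ge2$, and let $\mathcal T_m$ be the set of all totally positive probability mass functions on $\{1,\dots,m\}^d$. With $n$ observations,*
$$\inf_{\check p}\sup_{p\in\mathcal T_m}E\|\check p-p\|_1\asymp\min\Big\{1,\ \Big(\frac mn\Big)^{\frac2{d+3}},\ \Big(\frac{m^d}n\Big)^{\frac12}\Big\}.$$

A small error $\varepsilon$ therefore requires a sample size of order $m\,\varepsilon^{-2}\min(m,\varepsilon^{-1/2})^{d-1}$. An unrestricted table requires $m^d\varepsilon^{-2}$.

### 4.5 Scope of the results

For $d=2$, Theorems 1 and 2 differ by at most a factor $\log(2+n)$, and we do not close this gap. Theorem 3 has no such gap. We do not treat the Hellinger loss of [9], nor the dependence of the constants on $d$. Student copulas are not totally positive and are not covered.

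## 5 Maxiset results

The maxiset approach used in [2] fixes a rate and asks which functions can be estimated at that rate. Corollary 1 answers the analogous question for diagonal classes and for all procedures at once. As in [2], the answer involves weak-type spaces.

**Corollary 2.** *Let $d\ge3$ and $0<\alpha<2/(d+4)$. Then*
$$R_n^0(\mathcal C(\ell))=O(n^{-\alpha})\iff\sup_{x>0}x^{-\alpha}|\{\ell\le x\}|<\infty .$$
*Moreover, $R_n(\mathcal C(\ell))=O(n^{-\alpha})$ if and only if, in addition,*
$$\sup_{x>0}x^{-2\alpha}|\{\ell\le x\sqrt\rho\}|<\infty .$$
*For $\alpha=2/(d+4)$ the same statements hold with the first condition replaced by $\int_0^1\ell^{-\alpha}<\infty$.*

For example, take $\ell(u)=\rho(u)|u-1/2|^s$ with $s>(d+4)/2$. The minimax risk is of order $n^{-1/s}$ with known margins and $n^{-1/(2s)}$ with unknown margins. So unknown margins can halve the exponent, however large $d$ is.

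## 6 Applied results

The lower tail dependence coefficient of a pair is $1-\lim_{u\to0}\ell_{ij}(u)/u$, and the upper one is obtained in the same way at $u=1$. If all these coefficients are less than one and $\ell_c>0$ on $(0,1)$, then $\ell_c\ge\rho/B$ for some $B\ge1$. For $d\ge3$, Corollary 1 gives
$$R_n^0(\mathcal C(\rho/B))\asymp1\wedge\Big(\frac Bn\Big)^{\frac2{d+4}},\qquad R_n(\mathcal C(\rho/B))\asymp1\wedge\Big\{\Big(\frac Bn\Big)^{\frac2{d+4}}+\frac B{\sqrt n}\Big\}.$$
For fixed $B$ this is the classical rate for twice differentiable densities, despite possible peaks, zeros and jumps. The margins start to matter when $B$ exceeds $n^{d/(2d+4)}$.

The following families are totally positive [10, 13] and satisfy $\ell_c\ge\rho/B$.

| Family | $B$ |
|---|---|
| Gaussian with nonnegative partial correlations and largest correlation $r$ | $\sqrt{(1+r)/(1-r)}$ |
| Gumbel with parameter $\vartheta\ge1$ | $1/(2^{1/\vartheta}-1)$ |
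| Clayton with parameter $\vartheta>0$ | $2\max(1,\vartheta)$ |

For a Gaussian pair with correlation $r$, Owen's formula [14] reads
$$\ell_{ij}(\Phi(x))=\frac1\pi\int_0^{1/B}\frac{e^{-x^2(1+t^2)/2}}{1+t^2}\,dt .$$
The integrand decreases in $t$, and the value at $B=1$ is $\rho(\Phi(x))$, which proves the claim. The Gumbel diagonal is $u^{2^{1/\vartheta}}$. The Clayton diagonal is $u(2-u^\vartheta)^{-1/\vartheta}\le u(2-u)^{-1/\max(1,\vartheta)}$. In both cases the claim follows from $1-y^a\ge a(1-y)$ for $a,y\in[0,1]$.

## 7 Proofs

We first state two propositions, which are proved in the Appendix. We then prove the three theorems and Corollary 2.

### 7.1 Preliminaries

**Proposition 1.** *In Section 3.1, suppose that $(\xi,Y)$ is totally positive. Let $H_i(N)$ be the $N$th largest of the numbers $G_i(v)=\operatorname{Cov}(\xi,\mathbf 1\{Y_i>v\})$, $1\le v<k_i$, with $H_i(N)=0$ for $N\ge k_i$. Then, for an independent copy $Y$,*
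$$E|\hat g(Y)-g(Y)|\lesssim\sum_i\min_{N\ge1}\Big\{\frac{H_i(N)}N+\sqrt{\frac{N^{d-1}}{M+1}}\Big\}.$$

We apply this to the cascade, with the trees held fixed. For an internal node $I$ of tree $j$ and for $i\ne j$, let $p_I=P(X_j\in I)$ and
$$G_{I,i}(v)=\operatorname{Cov}\big(\mathbf 1\{X_j\in I^+\},\mathbf 1\{X_i>v\}\mid X_j\in I\big).$$
Let $H_{I,i}(N)$ be the $N$th largest value of $G_{I,i}$ at the cut points of the current partition of axis $i$. Put
$$e_{I,i}=1\wedge\min_{N\ge1}\Big\{\frac{H_{I,i}(N)}N+\sqrt{\frac{N^{d-1}}{np_I}}\Big\}.$$

Let $p$ denote the true probabilities of the leaf boxes. Replacing the true conditional probabilities by their estimates, one step at a time, gives
$$\|\hat p-p\|_1\le2\sum_j\sum_Ip_I\,E\big[|\hat g_I(Y)-g_I(Y)|\mid X_j\in I\big],$$
where the expectation is over a new observation. Each regression is totally positive by (F1). A binomial variable $S$ with parameters $(n,p_I)$ satisfies $E(S+1)^{-1}\le1/(np_I)$. Hence, given the trees,
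$$E\|\hat p-p\|_1\lesssim\sum_{j}\sum_{i\ne j}\ \sum_{I\text{ internal in tree }j}p_I\,e_{I,i}.\tag{2}$$

With $\pi=p_{I^+}/p_I$, we have
$$G_{I,i}(v)=\pi(1-\pi)\big[P(X_i>v\mid X_j\in I^+)-P(X_i>v\mid X_j\in I^-)\big].$$
By (F1) and (F2), these conditional probabilities increase along the ordered children of the nodes of one resolution. Therefore $G_{I,i}\ge0$ and
$$\sum_{I\text{ of resolution }k}G_{I,i}(v)\le1\qquad\text{for every }v.\tag{3}$$

For the next statement, fix $j$. Let $c(\cdot\mid u)$ be the density of $(U_i)_{i\ne j}$ given $U_j=u$. Let $c_{ji}(u,v)$ be the density of $(U_j,U_i)$, and put $F_i(v\mid u)=\int_0^vc_{ji}(u,\cdot)$.

**Proposition 2.** *Let $X=U$ have a totally positive copula density.*

*(a) For $i\neq j$, $\ c_{ji}(u,v)\le1/\max\{\ell_{ij}(v),|u-v|\}$ almost everywhere.*

*(b) For almost all $u,u'$,*
$$\Delta(u,u'):=\|c(\cdot\mid u)-c(\cdot\mid u')\|_1\le8\sum_{i\ne j}\int_0^1|F_i(v\mid u)-F_i(v\mid u')|\,c_{ji}(u,v)\,dv.$$

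*(c) $G_{I,i}(v)$ is a nonnegative concave function of $P(U_i\le v\mid U_j\in I)$.*

We also use two standard tools.

- **(T1)** Let $P_n$ be the empirical measure of $n$ uniform variables and let $W\subset[0,1]$ be an interval. Then $E\sup_J\big|P_n(J)-|J|\big|\lesssim\sqrt{|W|/n}$, where $J$ ranges over the subintervals of $W$. This is the Dvoretzky–Kiefer–Wolfowitz inequality, applied conditionally on the number of points in $W$.
- **(T2)** (Assouad's lemma [18].) Let the targets be $f_0+\sum_r\zeta_rg_r$, with finitely many $\zeta_r\in\{0,1\}$ and disjointly supported $g_r$. Suppose that changing one $\zeta_r$ changes the law of one observation by $\lesssim1/n$ in $\chi^2$ divergence. Then the minimax $L_1$ risk is $\gtrsim\sum_r\|g_r\|_1$.

### 7.2 Proof of Theorem 1

The ranks of $X$ are almost surely those of $U$, so we assume $X=U$. We write $\ell=\ell_c$ and $\eta_k=\sqrt{k/n}$. Sums over $k$ run over powers of two not exceeding $n$.

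#### First step: the depth of the trees

Fix $j$, and let $\hat F$ be the empirical distribution function of coordinate $j$ in the first half. Let $k(u)$ be the resolution of the leaf containing $u$, and put $\ell^*(u)=\hat\ell_j(\hat F(u))$.

For $i\ne j$, consider the sets
$$S=\{t:U_j^t\le u\},\qquad S'=\{t:R_i^t\le\#S\},\qquad S''=\{t:U_i^t\le u\}.$$
The sets $S'$ and $S''$ are nested, and $\#(S\setminus S')=\#(S'\setminus S)$. This common value therefore lies between $\#(S\setminus S'')$ and $\#(S''\setminus S)$, both of which are binomial with mean $n\ell_{ij}(u)$. It follows that
$$E\ell^*(u)\le2\ell_{ij}(u)\quad(i\neq j),\qquad P\big(\ell^*(u)<\ell(u)/2\big)\lesssim\frac1{n\ell(u)}.\tag{4}$$
Condition (1) fails at a leaf, so $1/k(u)\le1/n+\ell^*(u)^{2/3}n^{-1/3}$. By Jensen's inequality,
$$E\,\frac1{k(u)}\lesssim\frac1n+\ell_{ij}(u)^{2/3}n^{-1/3}\qquad(i\ne j).\tag{5}$$

Let $p_k(u)$ be the length of the node of resolution $k$ containing $u$ in the complete tree, and put $\beta_k(u)=1\wedge|kp_k(u)-1|$. This node has empirical mass $1/k$. It either lies in $W=[u-2/k,u+2/k]\cap[0,1]$ or meets $W$ in an interval of length at least $2/k$. Hence (T1) gives $E\beta_k(u)\lesssim\eta_k$. We claim that
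$$T_j:=\int_0^1\sum_{k\le k(u)}\big(\eta_k+\beta_k(u)\big)du\quad\text{satisfies}\quad ET_j\lesssim\int_0^1(1+n\ell)^{-1/3}\le A_n(\ell).\tag{6}$$

Put $y=n\ell(u)$. If $y\le1$, the integrand has mean $\lesssim\sum_k\eta_k\lesssim1$. Now let $y>1$. Since $\hat\ell_j$ is $1$-Lipschitz, a node containing $u$ is split only if $\ell^*(u)\le2n^{1/2}k^{-3/2}$. So $k(u)\le6ny^{-2/3}$ on the event $\ell^*(u)\ge\ell(u)/2$. The resolutions up to $6ny^{-2/3}$ contribute $\lesssim y^{-1/3}$ in mean. There are $\lesssim\log(2+y)$ other resolutions, and by (4) they contribute $\lesssim y^{-1}\log(2+y)$. This proves (6).

#### Second step: the masses of the boxes

We bound the right side of (2). Fix $j$, $i\ne j$ and $k$. Write $\eta=\eta_k$ and drop the index $i$ from $G$, $H$ and $e$.

A node with $kp_I\notin[1/2,2]$ has $e_I\le1\le2\beta_k$ on $I$, so its contribution is accounted for by $T_j$. For the remaining nodes,
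$$e_I\lesssim\min_{N\geq1}\{H_I(N)/N+\eta N^{(d-1)/2}\}.\tag{7}$$
Put
$$N_*=\lceil\eta^{-2/(d+3)}\rceil,\qquad x=N_*/k,\qquad Z=\{v:\ell(v)\le x\},\qquad\tau_I=\max_vG_I(v).$$
Let $S_I$ be the set of $v$ such that $P(U_i\le v\mid U_j\in I)\in[1/8,7/8]$. It has conditional probability $3/4$. By Proposition 2(c), $G_I\ge\tau_I/8$ on $S_I$, and the superlevel sets of $G_I$ are intervals. We distinguish two kinds of nodes.

*Nodes with $P(U_i\in Z\mid U_j\in I)\le1/4$.* Let $\theta=(d-1)/(d+1)$. Using $H_I\le\tau_I$ and $N=1\vee\lceil(\tau_I/\eta)^{2/(d+1)}\rceil$ in (7), we get
$$e_I\lesssim\eta+\eta^{1-\theta}\tau_I^\theta.$$
The term $\eta$ is again accounted for by $T_j$. Since $S_I\setminus Z$ has conditional probability at least $1/2$,
$$p_I\tau_I^\theta\lesssim\int_{Z^c}G_I(v)^\theta\,P(U_j\in I\mid U_i=v)\,dv.$$
The weights $P(U_j\in I\mid U_i=v)$ sum to at most one. By Proposition 2(a), each is at most $2/(k\ell(v))$. Jensen's inequality and (3) now give
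$$\sum_Ip_I\,\eta^{1-\theta}\tau_I^\theta\lesssim\eta^{1-\theta}\int_{\{k\ell>N_*\}}(k\ell)^{-\theta}.\tag{8}$$

*Nodes with $P(U_i\in Z\mid U_j\in I)>1/4$.* These nodes have total mass at most $4|Z|$, and for each of them $S_I$ meets $Z$.

Among the cut points of the current partition of axis $i$, let $\mathcal E$ consist of the $N_*$ nearest on the left and the $N_*$ nearest on the right of each point of $Z$. Suppose $H_I(N_*)>0$. The interval $\{G_I\ge H_I(N_*)/8\}$ contains at least $N_*$ cut points. It also contains $S_I$, hence a point of $Z$. So it contains at least $N_*$ points of $\mathcal E$, and
$$N_*H_I(N_*)\le8\sum_{v\in\mathcal E}G_I(v).$$
Taking $N=N_*$ in (7), and using (3) and $p_I\le2/k$, we obtain
$$\sum_Ip_Ie_I\lesssim\eta^{4/(d+3)}\big(\#\mathcal E/k+|Z|\big).$$

Next we show that $E\#\mathcal E\lesssim k|\{\ell\le2x\}|$. If $x>1$, this follows from $\#\mathcal E\le2k$. If $x\le1$, cover $Z$ by the intervals $[rx,(r+1)x]\cap[0,1]$ that meet it. They lie in $\{\ell\le2x\}$, which contains $[0,x]$, so there are at most $2|\{\ell\le2x\}|/x$ of them. The cut points are order statistics whose ranks are multiples of $n/(2k)$. Each covering interval thus contains at most $1+2kx$ cut points on average, and contributes at most $5N_*$ points to $\mathcal E$ on average. This proves the bound. For nodes of the second kind, therefore,
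$$E\sum_Ip_Ie_I\lesssim\eta^{4/(d+3)}\,|\{k\ell\le2N_*\}|.\tag{9}$$

*Summation over $k$.* Fix $v$ and put $y=n\ell(v)$, so that $k\ell(v)=y\eta^2$.

The condition in (9) implies $\eta^{4/(d+3)}\lesssim y^{-2/(d+4)}$. The corresponding geometric sum is $\lesssim(1+y)^{-2/(d+4)}$.

The condition in (8) implies $y>1$ and $\eta\ge y^{-(d+3)/(2d+8)}$. The summand is
$$y^{-\theta}\eta^{1-3\theta}=y^{-\frac{d-1}{d+1}}\,\eta^{-\frac{2(d-2)}{d+1}},$$
and it equals $y^{-2/(d+4)}$ at the lower limit for $\eta$. For $d\ge3$ the sum is geometric. For $d=2$ it has $\lesssim\log(2+y)$ equal terms.

Integrating over $v$ and using (2) and (6), we conclude that
$$E\|\hat p-p\|_1\lesssim A_n(\ell),\tag{10}$$
with the stated logarithmic modification when $d=2$.

#### Third step: the location of the masses

For a leaf $I$, let $I^*=\bar I$ in the case of $\tilde c$, and $I^*=I$ in the case of $\hat c$. Define an operator $\Pi_j$ acting on coordinate $j$ by
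$$(\Pi_jf)(u,\cdot)=\frac1{|I^*|}\int_If(u',\cdot)\,du',\qquad u\in I^*.$$
The $L_1$ distance from the estimator to $\Pi_1\cdots\Pi_dc$ is $\|\hat p-p\|_1$. Each $\Pi_j$ is a contraction of $L_1$, so it remains to bound
$$\|\Pi_jc-c\|_1\le\sum_I\big||I|-|I^*|\big|+\sum_I\int_{I^*}\frac1{|I|}\int_I\Delta(u,u')\,du'\,du,\tag{11}$$
where the sums run over the leaves of tree $j$. The first sum equals $2\sum_I(|I|-|I^*|)_+$, which is at most $2T_j$.

For $\tilde c$ let $w(s)=|\hat F(s)-s|+1/k(s)$. For $\hat c$ let $w(s)$ be the length of the leaf containing $s$. If $u\in I^*$, $u'\in I$ and $s$ lies between them, then $|u-s|\le w(s)$. This is clear for $\hat c$. For $\tilde c$, suppose $u\le s\le u'$. Then $I$ is the leaf containing $s$ or lies to its right, so $u\ge\hat F(s)-1/k(s)$. The other case is symmetric.

By (F2), $u\mapsto1-F_i(v\mid u)$ is nondecreasing. Let $\pi_{i,v}$ be its Stieltjes measure, which has mass at most one. By Proposition 2(b), the second sum in (11) is at most
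$$8\sum_{i\ne j}\int_0^1dv\int\pi_{i,v}(ds)\int_{|u-s|\le w(s)}c_{ji}(u,v)\,du.$$
Put $b=\max\{\ell_{ij}(v),|s-v|\}$. By Proposition 2(a), the inner integral is at most $1\wedge(4w(s)/b)$. The Lipschitz property gives $\ell_{ij}(s)\le2b$ and $\rho(s)\le\rho(v)+b$.

For $\tilde c$, we combine (5) with $E|\hat F(s)-s|\le\sqrt{\rho(s)/n}$ to get
$$E\Big[1\wedge\frac{w(s)}b\Big]\lesssim1\wedge\Big\{\frac{\sqrt{\rho(v)/n}}b+(nb)^{-1/3}\Big\}.$$
For $\hat c$, the part of the leaf inside $[s-b,s+b]$ has length at least $w(s)\wedge b$ and empirical mass at most $1/k(s)$. So (T1) and (5) give
$$E\Big[1\wedge\frac{w(s)}b\Big]\lesssim1\wedge(nb)^{-1/3}.$$

Since $b\ge\ell(v)$, the mean of (11) is $\lesssim A_n(\ell)+L_n(\ell)$ for $\tilde c$, and $\lesssim A_n(\ell)$ for $\hat c$. Together with (10), this proves the theorem. ∎

### 7.3 Proof of Theorem 2

#### A family of copulas

Fix a nonzero smooth function $\psi$ supported in $(0,1)$, nonnegative on $(0,1/2)$, and such that $\psi(1-y)=-\psi(y)$. For $N\ge1$, $0\le\varepsilon\le N^{-2}$ and $|\omega_r|\le1$, define on $[0,1]^d$
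$$f(y)=1+\kappa\sum_{i<j}(y_i-\tfrac12)(y_j-\tfrac12)+\kappa^2\varepsilon\sum_{r\in\{0,\dots,N-1\}^d}\omega_r\prod_j\psi(Ny_j-r_j).\tag{12}$$
The margins of $f$ are uniform. Uniformly in the parameters, $f=1+O(\kappa)$, $\partial_jf=O(\kappa)$, and $\partial_i\partial_j\log f=\kappa+O(\kappa^2)$ for $i\ne j$. We fix $\kappa=\kappa(d)>0$ so small that $f$ is totally positive, $1/2\le f\le2$ and $|\partial_j\log f|\le1/2$.

We glue such densities along the diagonal by modifying the linear B-spline copulas of [16]. Let $(x_b)_{b\in\mathbb Z}$ increase from $0$ to $1$, and suppose that consecutive lengths $\mu_b=x_{b+1}-x_b$ have ratios in $[1/4,4]$. Let $\Lambda_b$ be the piecewise linear function equal to $1$ at $x_b$ and $0$ at the other knots. Put
$$a_b=\int\Lambda_b=\frac{\mu_{b-1}+\mu_b}2,\qquad K_b(u)=\frac1{a_b}\int_0^u\Lambda_b.$$
Given densities $f_b$ of the form (12), define
$$c(u)=\sum_bq(b,u),\qquad q(b,u)=a_b\,f_b\big(K_b(u_1),\dots,K_b(u_d)\big)\prod_j\frac{\Lambda_b(u_j)}{a_b}.\tag{13}$$
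The margins of $c$ are uniform because $\sum_b\Lambda_b=1$.

To see that $q$ is totally positive, take $(b,u)$ and $(b',u')$ in its support with $b\le b'$.

- If $b'=b$, the inequality follows from that for $f_b$.
- If $b'\ge b+2$, then $u\le u'$ and there is nothing to prove.
- If $b'=b+1$ and $u_j>u_j'$, both coordinates lie in $(x_b,x_{b+1})$. On this interval $(\log\Lambda_b)'\le-1/\mu_b$ and $(\log\Lambda_{b+1})'\ge1/\mu_b$. The factors $f_b$ and $f_{b+1}$ change these logarithmic derivatives by at most $1/\mu_b$. Hence $q(b,u\wedge u')\ge q(b,u)$ and $q(b+1,u\vee u')\ge q(b+1,u')$.

By (F1), $c$ is totally positive.

Let $u\in[x_b,x_{b+1}]$. The function $\Lambda$ of the nearer of these two knots has integral at least $\mu_b/8$ on each side of $u$. Since $\ell_c\ge\frac12\sum_{b'}a_{b'}K_{b'}(1-K_{b'})$, we obtain
$$\ell_c\ge\mu_b/32\quad\text{on }[x_b,x_{b+1}].\tag{14}$$

If a profile $\ell$ is positive on $(0,1)$, the map $u\mapsto u+\ell(u)/10$ is a homeomorphism of $[0,1]$ with no interior fixed point. We take the orbit of $1/2$ as the knots. Then
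$$\mu_{b+1}/\mu_b\in[0.9,1.1],\qquad x_{b+1}\le1.1\,x_b,\qquad 9\mu_b\le\ell\le11\mu_b\ \text{ on }[x_b,x_{b+1}].$$
By (14), $c\in\mathcal C(\ell)$. The supports $(x_{b-1},x_{b+1})$ with $b$ even are disjoint and cover $(0,1)$ up to a null set.

#### The term $A_n$

Replacing $\ell$ by $\max(\ell,\rho/n)$ shrinks the class and changes $A_n$ by a bounded factor. So we may assume that $\ell>0$ on $(0,1)$.

For finitely many even $b$, take $N_b=\lceil(na_b)^{1/(d+4)}\rceil$, $\varepsilon=N_b^{-2}$ and free coefficients $\omega_r\in\{0,1\}$ in $f_b$. All other coefficients are zero. Changing one coefficient changes $c$ by a function of norm $\asymp a_bN_b^{-d-2}$, and these functions have disjoint supports. Even if $b$ is observed, the $\chi^2$ divergence is $\lesssim a_bN_b^{-d-4}\le1/n$. Applying (T2) and letting the finite set grow, we get
$$R_n(\mathcal C(\ell))\ge R_n^0(\mathcal C(\ell))\gtrsim\sum_{b\text{ even}}a_bN_b^{-2}\asymp A_n(\ell).$$

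#### The term $L_n$

Let $h=\min(\rho,\sqrt{\rho/n})$, which is a profile. Replacing $\ell$ by $\max(\ell,h)$ shrinks the class and leaves $L_n$ unchanged, so we assume $\ell\ge h$. After reflecting all coordinates if necessary, $(0,1/2]$ carries at least half of the integral $L_n(\ell)$. Hence there is a finite set $\mathcal R$ of numbers $r=2^{-z}$, with the $z\ge1$ all congruent modulo $5$, such that the intervals $[r/2,r]$ carry at least $1/20$ of it.

For $r\in\mathcal R$, put $h_r=\min(r,\sqrt{r/n})/16$. Let $s_r$ be the trapezoid function that vanishes outside $[r/8,11r/8]$ and equals $h_r$ on $[r/4,5r/4]$. Then $s_r\le h\le\ell$. Its slopes $\pm t_r$ satisfy $t_r\le1/2$ and $t_r^2r\le1/n$. For $\zeta\in\{0,1\}^{\mathcal R}$, let $T_\zeta$ be linear between the knots, with
$$T_\zeta(x_b)=x_b+\sum_r\zeta_rs_r(x_b).$$

Choose $f_b$ with $N=\varepsilon=1$. Its single coefficient is a sign $\omega_b$ when $b$ is even, and $0$ when $b$ is odd. Let $c_\zeta$ be the density (13) built on the knots $T_\zeta(x_b)$, whose length ratios lie in $[1/4,4]$. On $T_\zeta([x_b,x_{b+1}])$ we have $\ell\le22\mu_b$, while (14) gives $\ell_{c_\zeta}\ge\mu_b/64$. Thus $c_\zeta\in\mathcal C(\ell)$.

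The components that depend on $\zeta_r$ are supported in $(r/16,2r)^d$, and these cubes are disjoint. So $c_\zeta=c_0+\sum_r\zeta_rg_r$ with disjointly supported $g_r$.

We observe $X_j=T_\zeta^{-1}(U_j)$, where $U$ has density $c_\zeta$. The joint density of $(b,X)$ is
$$a_b^\zeta\,f_b\big((K_b^\zeta(T_\zeta x_j))_j\big)\prod_j\frac{\Lambda_b(x_j)\,T_\zeta'(x_j)}{a_b^\zeta},$$
where the superscript refers to the moved knots. Changing $\zeta_r$ multiplies $a_b^\zeta$ and $T_\zeta'$ by $1+O(t_r)$, and changes $K_b^\zeta\circ T_\zeta$ by $O(t_r)$. The joint density is therefore multiplied by $1+O(t_r)$ on components of total weight at most $2r$, and is unchanged elsewhere. The $\chi^2$ divergence is $\lesssim t_r^2r\le1/n$. By (T2), the minimax risk is $\gtrsim\sum_r\|g_r\|_1$.

It remains to choose the signs, which we draw independently and uniformly. We can write
$$g_r=g_r^0+\sum_{b\text{ even}}\omega_b(\tilde\varphi_b-\varphi_b).$$
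Here $g_r^0$ does not depend on the signs, and $\varphi_b$, $\tilde\varphi_b$ are the perturbations of component $b$ before and after the move. Each point lies in the support of at most two of the differences. Hence
$$E_\omega|g_r|\ge\max_b|\tilde\varphi_b-\varphi_b|\ge\tfrac12\sum_{b\text{ even}}|\tilde\varphi_b-\varphi_b|.$$

If $(x_{b-1},x_{b+1})$ meets $[r/2,r]$, it lies in $[r/4,5r/4]$. Then $\tilde\varphi_b$ is the translate of $\varphi_b$ by $(h_r,\dots,h_r)$. Repeating this translation $\lceil2a_b/h_r\rceil$ times moves $\varphi_b$ off its own support. The triangle inequality gives
$$\|\tilde\varphi_b-\varphi_b\|_1\ge\frac{2\|\varphi_b\|_1}{\lceil2a_b/h_r\rceil}\gtrsim\min(a_b,h_r).$$
So, for some choice of the signs,
$$\sum_r\|g_r\|_1\gtrsim\sum_{r\in\mathcal R}\int_{r/2}^r\min(1,h_r/\ell)\gtrsim L_n(\ell).$$
In the last step we used $\ell\le r$ on $[r/2,r]$ to handle the case $r<1/n$. ∎

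### 7.4 Proof of Theorem 3

*Upper bound.* The empirical table has risk at most $\sqrt{m^d/n}$. It suffices to obtain the bound $(m/n)^{2/(d+3)}$ when $m\le n$. As before, we use two half-samples of size $n$.

We build the trees by midpoint coding [8]. Let $\hat p_j$ be the $j$th empirical margin of the first half. Put
$$w_v=\tfrac12\big(\hat p_j(v)+1/m\big),\qquad x_v=w_1+\dots+w_{v-1}+w_v/2.$$
The nodes of tree $j$ are the sets $\{v:x_v\in\bar I\}$ with $\bar I$ dyadic, and a node is split if it has at least two elements. We run the cascade on the second half and discard any mass assigned to empty boxes.

Consecutive midpoints are at distance $(w_v+w_{v+1})/2\ge1/(2m)$. So an internal node has resolution $k<2m$, total weight at most $2/k$, and empirical mass at most $4/k$. Unions of $k$ intervals form a class of VC dimension $2k$. The expected uniform deviation of the empirical measure over such a class is $\lesssim\sqrt{k/n}$ [4]. Hence, at resolution $k$,
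$$E\sum_I(p_I-4/k)_+\lesssim\sqrt{k/n}.$$

There are fewer than $2k$ cut points on axis $i$, so (3) gives $\sum_IH_{I,i}(N)\le2k/N$. Using also $H_{I,i}\le1$ and $\sum_I\sqrt{p_I}\le\sqrt k$, we find
$$E\sum_Ip_Ie_{I,i}\lesssim N^{-2}+\sqrt{kN^{d-1}/n}.$$
With $N=\lceil(n/k)^{1/(d+3)}\rceil$, this is $\lesssim(k/n)^{2/(d+3)}$. Summing over the powers of two $k<2m$ in (2) gives the bound.

*Lower bound.* Put
$$N=\min\big\{\lfloor m/2\rfloor,\lceil(n/m)^{\frac1{d+3}}\rceil\big\},\qquad J=\Big\lfloor\frac m{2N}\Big\rfloor,\qquad\varepsilon=\min\Big\{N^{-2},\sqrt{\frac{JN^d}n}\Big\}.$$
Give mass $1/J$ to each of $J$ consecutive diagonal blocks of side $2N$. Within each block, use the probabilities that a density (12) gives to the $(2N)^d$ regular cubes, with free coefficients in $\{0,1\}$. The table is totally positive by (F1), because points in different blocks are ordered.

Each bump has constant sign on each cube. So changing one of the $JN^d$ coefficients changes the table by $\asymp\varepsilon/(JN^d)$ in norm, and by $\lesssim\varepsilon^2/(JN^d)\le1/n$ in $\chi^2$ divergence. By (T2), the risk is $\gtrsim\varepsilon$.

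Finally, $N^{-2}\gtrsim1\wedge(m/n)^{2/(d+3)}$. Also $JN^d/n\ge mN^{d-1}/(4n)$, which is $\gtrsim m^d/n$ or $\gtrsim N^{-4}$ according to which term defines $N$. Thus $\varepsilon$ is at least of the stated order. ∎

### 7.5 Proof of Corollary 2

Splitting the integrals into dyadic level sets gives
$$|\{\ell\le1/n\}|\lesssim A_n(\ell)\lesssim\sum_{z\ge0}2^{-\frac{2z}{d+4}}|\{\ell\le2^z/n\}|,$$
$$|\{\ell\le\sqrt{\rho/n}\}|\le L_n(\ell)\lesssim\sum_{z\ge0}2^{-z}|\{\ell\le2^z\sqrt{\rho/n}\}|.$$
Since $2\alpha<1$, Corollary 1 yields the weak-type conditions. For $\alpha=2/(d+4)$, the sequence $n^\alpha A_n(\ell)$ increases to $\int_0^1\ell^{-\alpha}$. ∎

## 8 Appendix

### 8.1 Technical lemmas

The first lemma reduces multivariate approximation to pairs of variables.

**Lemma 1.** *Let $(\xi,Y)$ be totally positive and as in Section 3.1, and put $h_i(v)=E[\xi\mid Y_i=v]$. Partition each axis into intervals, and let $\bar Y_i$ be the interval containing $Y_i$. Then*
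$$E\big|E[\xi\mid Y]-E[\xi\mid\bar Y]\big|\le2\sum_i\min_\varphi E|h_i(Y_i)-\varphi(\bar Y_i)|.$$

*Proof.* We group the coordinates one at a time. At stage $i$, let
$$Z=(\bar Y_1,\dots,\bar Y_{i-1},Y_{i+1},\dots,Y_{d-1}),\qquad\Gamma(v,z)=E[\xi\mid Y_i=v,Z=z].$$
By (F1), $(\xi,Y_i,Z)$ is totally positive, so $\Gamma$ is nondecreasing on the support of $(Y_i,Z)$. Extend it to a nondecreasing function everywhere by taking its supremum over the support points below $(v,z)$, with $\sup\emptyset=0$.

Let $v\ge w$ be values of $Y_i$ with positive probability. By (F2),
$$E\big[|\Gamma(v,Z)-\Gamma(w,Z)|\ \big|\ Y_i=v\big]=h_i(v)-E[\Gamma(w,Z)\mid Y_i=v]\le h_i(v)-h_i(w).$$
For $v\le w$ the same argument gives the bound $h_i(w)-h_i(v)$.

Take $w=w(\bar Y_i)$ to be a conditional median of $Y_i$. Since $h_i$ is monotone, $h_i(w)$ is a conditional median of $h_i(Y_i)$. Therefore
$$E|\Gamma(Y_i,Z)-\Gamma(w(\bar Y_i),Z)|\le\min_\varphi E|h_i(Y_i)-\varphi(\bar Y_i)|.$$
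Conditional expectation given $(\bar Y_i,Z)$ is a contraction of $L_1$ that fixes $\Gamma(w(\bar Y_i),Z)$. So $E[\xi\mid\bar Y_i,Z]$ is within twice this distance of $\Gamma(Y_i,Z)$. Summing over $i$ finishes the proof. ∎

The second lemma is the classical concavity of the ordinal dominance curve under the likelihood ratio order; see [12] for references.

**Lemma 2.** *Let $f_0,f_1$ be densities on $(0,1)$ with $f_0(v')f_1(v)\le f_0(v)f_1(v')$ for $v<v'$, and put $G(v)=\int_0^v(f_0-f_1)$. For $0<\pi<1$, let $\bar f=(1-\pi)f_0+\pi f_1$. Then $G(v)$ is a nonnegative concave function of $\int_0^v\bar f$, and*
$$\|f_0-f_1\|_1\le4\int Gf_0=4\int Gf_1.$$

*Proof.* As a function of $\int_0^v\bar f$, $G$ has derivative $(f_0-f_1)/\bar f$, which is nonincreasing. It also vanishes at both ends. Hence it is concave and nonnegative, and $\|f_0-f_1\|_1=2\max G\le4\int G\bar f$. Finally, $\int G(f_0-f_1)=\int GG'=0$. ∎

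### 8.2 Proof of Proposition 1

Assume $M\ge1$. In this proof, $F_i$ is the distribution function of $Y_i$. Put
$$\delta=\max_{i,v}\big(|\hat F_i(v)-F_i(v)|\vee|\hat G_i(v)-G_i(v)|\big).$$
The Dvoretzky–Kiefer–Wolfowitz inequality, applied to $Y_i$ and to $\xi Y_i$, gives $E\delta^2\lesssim1/M$. We condition on the first $M$ pairs and let $\bar g$ be the mean of $g$ on each cell of the grid.

*Bias.* Fix $i$ and drop it from the notation. Extend $h$ monotonically to the values of probability zero. Put $\gamma_v=h(v+1)-h(v)\ge0$, so that $\sum_v\gamma_v\le1$, and put $W=F\wedge(1-F)$. Then
$$G(v_0)=\sum_v\gamma_v\,F(v\wedge v_0)\big(1-F(v\vee v_0)\big).$$

Call $v$ *uncut* if there is no cut between $v$ and $v+1$. An uncut $v$ has $G(v)\le\lambda_{\hat N}+\delta$. Apply the last formula at the largest uncut $v_0$ with $F(v_0)\le1/2$, and at the smallest uncut $v_0$ with $F(v_0)>1/2$. This gives
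$$\sum_{v\text{ uncut}}\gamma_vW(v)\le4(\lambda_{\hat N}+\delta).$$

Let $J=\{a,\dots,b\}$ be the grid interval containing an uncut $v$. It contains none of the selected quantiles, so $[\hat F(a-1),\hat F(b)]$ lies between two consecutive points of $\mathcal Q\cup\{0,1\}$. Since $2^{1/\hat N}-1\le1/\hat N$, its length is at most $(\hat F\wedge(1-\hat F))(v)/\hat N+M^{-1/2}$. Thus
$$P(Y_i\in J)\le W(v)/\hat N+M^{-1/2}+3\delta.$$

The oscillation of $h$ on $J$ is the sum of the $\gamma_v$ over the uncut $v\in J$. Combining the last two displays with Lemma 1, we obtain
$$E|g(Y)-\bar g(Y)|\lesssim\lambda_{\hat N}/\hat N+M^{-1/2}+\delta\lesssim\sqrt{\hat N^{d-1}/M}+\delta.\tag{15}$$

*Variance.* If a cell $Q$ receives $S$ of the last $M$ pairs, the mean error on it is at most $(S+1)^{-1/2}$. Hence
$$E|\hat g(Y)-\bar g(Y)|\le\sum_Q\sqrt{P(Y\in Q)/M}.$$
The event $\delta>M^{-1/4}$ has probability $\lesssim M^{-1/2}$, and the loss is at most one. So we may suppose that $\delta\le M^{-1/4}$.

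Let $z_0$ be the largest integer with $2^{-z_0}\ge1/(2\sqrt M)$. For $1\le z\le z_0$ put
$$D_z=\prod_i\big[\hat F_i^{-1}(2^{-z}),\hat F_i^{-1}(1-2^{-z})\big].$$
Let $D_0$ be empty and let $D_{z_0+1}$ be the whole space. Each $D_z$ with $z\geq1$ is a union of $\lesssim(z\hat N)^{d-1}$ cells, because thresholding adds fewer than $\hat N$ cuts per axis. For $z\le z_0$ we have $P(Y\notin D_z)\lesssim2^{-z}+\delta\lesssim2^{-z/2}$. The Cauchy–Schwarz inequality on each $D_z\setminus D_{z-1}$ gives
$$\sum_Q\sqrt{P(Y\in Q)}\lesssim\sum_{z\ge1}(z\hat N)^{\frac{d-1}2}2^{-z/4}\lesssim\hat N^{\frac{d-1}2}.\tag{16}$$

*Size of $\hat N$.* Let $N_i$ attain the $i$th minimum in the statement, and let $N=\max_iN_i$. Suppose $\hat N>N$. Then, for some $i$, at least $\hat N-1\ge N_i$ of the $\hat G_i(v)$ exceed $\lambda_{\hat N-1}$. So $\lambda_{\hat N-1}\le H_i(N_i)+\delta$, and
$$\sqrt{(\hat N-1)^{d-1}/M}\le H_i(N_i)/N_i+\delta.$$
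In all cases, therefore,
$$\sqrt{\hat N^{d-1}/M}\lesssim\sum_i\Big\{H_i(N_i)/N_i+\sqrt{N_i^{d-1}/M}\Big\}+\delta.$$
Inserting this into (15) and (16) and taking expectations proves the proposition. ∎

### 8.3 Proof of Proposition 2

(a) Let $v\le u$. By (F1), for $u'\le u$ and $v'\ge v$,
$$c_{ji}(u,v)\,c_{ji}(u',v')\le c_{ji}(u',v)\,c_{ji}(u,v').$$
Integrating over $u'$ and $v'$ and using the uniform margins, we get
$$c_{ji}(u,v)\,P(U_j\le u,\ U_i\ge v)\le1.$$
This probability is at least $\ell_{ij}(v)$ and at least $u-v$. For $v>u$, use the opposite quadrant.

(b) Let $\xi$ be a fair coin. Given $\xi$, let $Y$ have density $c(\cdot\mid u\wedge u')$ if $\xi=0$, and $c(\cdot\mid u\vee u')$ if $\xi=1$. The pair $(\xi,Y)$ is totally positive. Discretize $Y$ on a dyadic grid and apply Lemma 1 with the trivial partitions and $\varphi=1/2$. Refining the grid gives
$$\Delta(u,u')\le2\sum_{i\ne j}\|c_{ji}(u,\cdot)-c_{ji}(u',\cdot)\|_1.$$
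Lemma 2 then gives the claim.

(c) Apply Lemma 2 to the densities of $U_i$ given $U_j\in I^-$ and given $U_j\in I^+$, with $\pi=p_{I^+}/p_I$. They are ordered by (F1), and $G_{I,i}=\pi(1-\pi)G$. ∎
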